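\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Glimm}{\operatorname{Glimm}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Sub}{\operatorname{Sub}}

\begin{document}

\title[Covering subsets and the intersection property]
{Covering subsets and the intersection property for reduced crossed products}
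\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Schafhauser characterized the intersection property for
C*-dynamical systems with vanishing obstruction in terms of covering subsets,
which are families of ideals paired with amenable subgroups. We give a short
proof of their theorem that uses no matrix convexity, no structure theory of
Glimm spaces and no Baire category argument. One word of the statement needs
care: covering subsets must be taken to be closed in a relative topology, since
otherwise the sufficiency half has a commutative counterexample. The proof also
shows, with no cohomological hypothesis, that the covering condition is
equivalent to proper outerness of the equivariant injective hull.
\end{abstract}

\subjclass[2020]{Primary 46L55; Secondary 46L05, 46L07}
\keywords{C*-dynamical system, reduced crossed product, intersection property,
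injective hull}

\maketitle
\tableofcontents

\section{Introduction}

Let a discrete group $G$ act on a unital C*-algebra $A$ by automorphisms
$\alpha_s$. The system $(A,G)$ has the \emph{intersection property} when $0$ is
the only ideal of the reduced crossed product $A\times_r G$ that meets $A$ in
$0$. For a minimal system this amounts to simplicity of $A\times_r G$.

Kennedy \cite{K2020} characterized this property in terms of amenable subgroups
when $A=\bC$, and Kawabe \cite{K2017} did so when $A$ is commutative. Kennedy
and Schafhauser \cite{KS2019} then treated noncommutative systems satisfying a
cohomological condition called \emph{vanishing obstruction}. The purpose of this
paper is to give a short proof of their main theorem.

The theorem involves a compact space $\Glimm_p(A)$ of ideals of $A$, the
\emph{pseudo-Glimm ideals}, and a \emph{quasi-stabilizer} $G_I\leq G$ for each
such ideal $I$. Put
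\[
\cS=\{(I,H)\in\Glimm_p(A)\times\Sub(G) : H\leq G_I\}.
\]
A \emph{covering subset} is an invariant closed subset $X$ of the space $\cS$
such that each primitive ideal of $A$ contains $I$ for some $(I,H)\in X$. It is
\emph{amenable} if all of the subgroups occurring in it are amenable, and
\emph{trivial} if they all equal $\{e\}$. Full definitions are in
Sections~\ref{sec:dynamics} and~\ref{sec:glimm}.

\begin{thm}[cf.\ {\cite[Theorem 1.3]{KS2019}}]\label{thm:main}
Consider the following two conditions on $(A,G)$.
\begin{enumerate}
\item Each amenable covering subset contains a trivial covering subset.
\item The system has the intersection property.
\end{enumerate}
Then $(1)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ for systems with vanishing
obstruction.
\end{thm}

This differs from the statement in \cite{KS2019} in one respect. There, a
covering subset is a subset of $\cS$ that is closed in the whole product
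$\Glimm_p(A)\times\Sub(G)$, whereas we take the relative topology of $\cS$.
\emph{With closedness in the product, the implication $(1)\Rightarrow(2)$ is
false}, even for commutative $A$ and abelian $G$
(Example~\ref{ex:counterexample}). So we prove that implication in corrected
form. Subsets of $\cS$ that are closed in the product are closed in $\cS$, so
our implication $(2)\Rightarrow(1)$ contains the original one. The other three
theorems in the introduction of \cite{KS2019} need no correction, and we recover
them as well (Theorem~\ref{thm:outer} and Corollaries~\ref{cor:amenable}
and~\ref{cor:minimal}). All references to \cite{KS2019} are to its arXiv version.

Theorem~\ref{thm:main} is the conjunction of two results about the equivariant
injective hull $I_G(A)$. The first is due to Kennedy and Schafhauser, and we
include a proof.

\begin{thm}[{\cite[Theorem 9.3]{KS2019}}]\label{thm:outer}
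Proper outerness of $(I_G(A),G)$ implies the intersection property for $(A,G)$.
For systems $(A,G)$ with vanishing obstruction, the two properties are
equivalent.
\end{thm}

The second is the harder part of the argument in \cite{KS2019}. It turns out to
involve neither crossed products nor the obstruction, and in this generality it
appears to be new.

\begin{thm}\label{thm:covering}
The system $(I_G(A),G)$ is properly outer if and only if each amenable covering
subset contains a trivial covering subset.
\end{thm}

Two observations make the proof short. First, every equivariant unital
completely positive map out of $I_G(A)$ that embeds $A$ has a left inverse, and
this inverse is a bimodule map. From a covering subset we build one such map,
and its left inverse produces the intertwiners that proper outerness forbids.
This replaces the theory of matrix convex boundaries and the matrix
Krein--Milman theorem used in \cite{KS2019}. Second, in the other direction, we
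attach a subgroup to each \emph{primitive} ideal of $I_G(A)$ and simply
intersect it with the relevant quasi-stabilizer. No continuity of this
assignment is needed. This removes quasi-standardness, regular monotone
completions and the Baire category theorem, and $G$ need not be countable.

The framework and definitions are those of \cite{KS2019}, but we assume none of
its results. The embedding used in Lemma~\ref{lem:hull} and the inclusion of
centers are due to Hamana \cite{H1985}. The argument for amenability of
stabilizers is the one in \cite{BKKO2017,K2017,KS2019}. Our proof of
Theorem~\ref{thm:outer} streamlines the pseudo-expectation argument of
\cite{KS2019}, and it passes between $A$ and $I_G(A)$ as Kawabe \cite{K2017} and
Bryder \cite{B2022} do. Later work of Geffen and Ursu \cite{GU2023} and of
Kennedy, Kroell and Sehnem \cite{KKS2025} characterizes the intersection
property without vanishing obstruction when $G$ is FC-hypercentral. We do not
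use those results.

Three sections follow. Section~\ref{sec:dynamics} concerns injective hulls.
Section~\ref{sec:glimm} concerns covering subsets and contains the
counterexample. The theorems are proved in Section~\ref{sec:intersection}.

\section{Noncommutative dynamics}\label{sec:dynamics}

Ideals are closed and two-sided, ``ucp'' abbreviates unital completely positive,
and a \emph{morphism} is an equivariant ucp map between unital C*-algebras with
$G$-actions. For Arveson's extension theorem, multiplicative domains and basic
facts about crossed products, see \cite{BO2008}.

\subsection{Injectivity and rigidity}

By Hamana's theorems \cite{H1979,H1985}, there are unital inclusions of
C*-algebras
\[
A\ \subseteq\ B:=I(A)\ \subseteq\ D:=I_G(A),
\]
with compatible actions of $G$, all denoted by $\alpha$, such that the following
hold.
\begin{itemize}
\item \emph{Injectivity.} A morphism into $D$ from an invariant unital
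C*-subalgebra of $M$ extends to a morphism $M\to D$.
\item \emph{Rigidity.} The only morphism $D\to D$ fixing $A$ pointwise is the
identity.
\end{itemize}
The algebra $B$ has the same two properties for ucp maps that are not required
to be equivariant. Being injective, $B$ is monotone complete and hence an
AW*-algebra \cite{SW2015}. Thus its center $Z(B)$ is generated by projections,
and the annihilator of any ideal of $B$ is generated by a central projection.

The multiplicative domain argument in the next lemma goes back to Choi and
Effros \cite{CE1977}.

\begin{lem}\label{lem:retraction}
Let $\Psi:D\to M$ be a morphism whose restriction to $A$ is an injective
$*$-homomorphism. There is a morphism $\theta:M\to D$ such that
$\theta\circ\Psi=\id$ and
\[
\theta(\Psi(d)\,m\,\Psi(d'))=d\,\theta(m)\,d',\qquad d,d'\in D,\ m\in M.
\]
\end{lem}

\begin{proof}
Extend the inverse of $\Psi|_A$ to a morphism $\theta:M\to D$. By rigidity,
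$\theta\circ\Psi=\id$. The Schwarz inequality for $\theta$ and then for $\Psi$
gives
\[
d^*d\leq\theta(\Psi(d)^*\Psi(d))\leq\theta(\Psi(d^*d))=d^*d
\]
for all $d\in D$. So $\Psi(D)$ lies in the multiplicative domain of $\theta$.
\end{proof}

Applying the lemma to quotient maps shows that \emph{every nonzero invariant
ideal of $D$ has nonzero intersection with $A$}. Taking the trivial group, the
same is true of every nonzero ideal of $B$.

\subsection{Intertwiners and proper outerness}

For $s\in G$, let
\begin{align*}
B_s&=\{x\in B : xb=\alpha_s(b)x \text{ for all } b\in B\},\\
D_s&=\{x\in D : xd=\alpha_s(d)x \text{ for all } d\in D\}.
\end{align*}
Clearly $D_sD_t\subseteq D_{st}$, $D_s^*=D_{s^{-1}}$ and
$\alpha_t(D_s)=D_{tst^{-1}}$, and likewise for $B$. The system $(D,G)$ is
\emph{properly outer} if $D_s=0$ for all $s\neq e$. This is Kallman's condition
\cite{K1969}, which for injective algebras agrees with the definition used in
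\cite{KS2019}; see \cite{H1982}.

There is a largest $\alpha_s$-invariant projection $p_s\in B$ such that
$\alpha_s$ is inner on $p_sBp_s$. It is central, and $B_s(1-p_s)=0$
\cite[Proposition 5.1]{H1982}. Fix a unitary $u_s$ of $Bp_s$ with
$\alpha_s=\Ad(u_s)$ on $Bp_s$. Then $u_s\in B_s$, and $u_s^*x$ is central for
$x\in B_s$. Hence
\begin{equation}\label{eq:Bs}
B_s=Z(B)u_s.
\end{equation}
It follows that $p_e=1$, $p_sp_t\leq p_{st}$, $p_{s^{-1}}=p_s$ and
$\alpha_t(p_s)=p_{tst^{-1}}$. We put $A_s=A\cap Bp_s$.

\begin{defn}[\cite{KS2019}]
The system $(A,G)$ has \emph{vanishing obstruction} if the $u_s$ can be chosen
so that, for all $s,t\in G$,
\[
u_e=1,\quad u_{s^{-1}}=u_s^*,\quad u_su_tu_t^*=u_{st}u_t^*,\quad
\alpha_t(u_s)=u_{tst^{-1}}.
\]
\end{defn}

\begin{lem}\label{lem:hull}
The following hold for every system $(A,G)$ and every $s\in G$.
\begin{enumerate}
\item The commutant of $B$ in $D$ is $Z(D)$. In particular, $Z(B)\subseteq Z(D)$.
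\item The stabilizer in $G$ of any character of $Z(D)$ is amenable.
\item $D_s\subseteq Z(D)u_s$.
\item If $0\neq x\in D_s$, then $xA_s\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ act on $M=\ell^\infty(G,B)$ by $(tf)(g)=\alpha_t(f(t^{-1}g))$. Since $B$
is injective, there is a conditional expectation $\epsilon:D\to B$. Define
\[
\Psi:D\to M,\qquad \Psi(d)(g)=\alpha_g(\epsilon(\alpha_{g^{-1}}(d))).
\]
This is a morphism and a $B$-bimodule map, and it sends $b\in B$ to the constant
function $b$. Let $\theta$ be as in Lemma~\ref{lem:retraction}. The bimodule
property of $\theta$ shows that $\theta(Z(M))\subseteq Z(D)$.

(1) If $x\in D$ commutes with $B$, then $\Psi(x)\in Z(M)$, so
$x=\theta(\Psi(x))\in Z(D)$.

(2) For a character $\omega$ of $Z(D)$, the state $\omega\circ\theta$ on
$\ell^\infty(G)\subseteq Z(M)$ is invariant under left translation by the
stabilizer of $\omega$. A subgroup fixing a state on $\ell^\infty(G)$ is
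amenable.

(3) For $x\in D_s$, every value of $\Psi(x)$ lies in $B_s\subseteq Bp_s$. Since
$\Psi$ is injective, $x=p_sx=u_s(u_s^*x)$. The element $u_s^*x$ commutes with
$B$, so it is central by (1).

(4) Choose $g$ with $b:=\Psi(x)(g)\neq0$. As $b\in B_s$, we have $bB=Bb$, so
$\overline{Bb}$ is a nonzero ideal of $B$ contained in $Bp_s$. It contains some
nonzero $a\in A$. Then $a^*\in A_s$, and $ba^*\neq0$ because
$aa^*\in\overline{Bb}\,a^*$. Finally, $\Psi(xa^*)(g)=ba^*$, so $xa^*\neq0$.
\end{proof}

For a primitive ideal $Q$ of $D$, put
\[
H_Q=\{s\in G : D_s\not\subseteq Q\}.
\]
Note that $H_{\alpha_t(Q)}=tH_Qt^{-1}$.

\begin{lem}\label{lem:HQ}
The set $H_Q$ is an amenable subgroup of $G$. For $s\in H_Q$, the element $u_s$
is unitary modulo $Q$, and $u_sdu_s^*\equiv\alpha_s(d)$ modulo $Q$ for all
$d\in D$.
\end{lem}

\begin{proof}
Modulo $Q$, central elements of $D$ are scalars, given by a character $\omega$
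of $Z(D)$. Let $x\in D_s\setminus Q$. By Lemma~\ref{lem:hull}(3), $x$ is
congruent to a nonzero multiple of $u_s$. So the central projection $p_s$ is not
in $Q$, whence $p_s\equiv1$ and $u_s$ is unitary modulo $Q$. The relation
$xd=\alpha_s(d)x$ now gives $u_sdu_s^*\equiv\alpha_s(d)$.

In particular $x$ is invertible modulo $Q$, so $H_Q$ is closed under products.
It contains $e$ and is closed under inverses. Taking $d$ central shows that
$H_Q$ fixes $\omega$, so $H_Q$ is amenable by Lemma~\ref{lem:hull}(2).
\end{proof}

\section{Pseudo-Glimm ideals and quasi-stabilizer subgroups}\label{sec:glimm}

\subsection{Pseudo-Glimm ideals}

The ideals of a C*-algebra form a compact Hausdorff space in the weakest
topology making all the functions $I\mapsto\|a+I\|$ continuous \cite{F1962}. An
ideal $J$ is \emph{primal} if it contains at least one member of every finite
family of ideals with zero product. Following \cite{KS2019}, let
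\[
\Glimm_p(A)=\{A\cap J : J \text{ is a proper primal ideal of } B\}.
\]

\begin{lem}\label{lem:primal}
A proper ideal $J$ of $B$ is primal if and only if it contains $c$ or $1-c$ for
each projection $c\in Z(B)$. Consequently:
\begin{enumerate}
\item central elements of $B$ are scalars modulo any proper primal ideal;
\item $\Glimm_p(A)$ is compact;
\item $A\cap Q\in\Glimm_p(A)$ for every $Q\in\Prim(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition is necessary since $Bc\cdot B(1-c)=0$. Conversely, assume it
holds, and let $J_1\cdots J_n=0$. Write the annihilator of $J_i$ as $B(1-c_i)$
for a central projection $c_i$. Then $J_i\subseteq Bc_i$, and $J_ib=0$ implies
$c_ib=0$. Replacing the factors $J_i$ by $c_i$ one at a time gives
$c_1\cdots c_n=0$. So the $c_i$ are not all congruent to $1$ modulo $J$. Hence
some $c_i$ lies in $J$, and $J_i\subseteq J$.

Now (1) holds because $Z(B)$ is generated by projections. The proper primal
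ideals are defined by the closed conditions $\|1+J\|=1$ and
$\|c+J\|\,\|1-c+J\|=0$, and $J\mapsto A\cap J$ is continuous. This gives (2).
For (3), the ideal $B\cap Q$ satisfies the criterion because
$Z(B)\subseteq Z(D)$.
\end{proof}

A family of ideals \emph{covers} $A$ if each primitive ideal of $A$ contains a
member of the family. Such a family has zero intersection. The converse holds
for compact families.

\begin{lem}\label{lem:cover}
A compact family $\cF$ of ideals of $A$ with zero intersection covers $A$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of states $\rho$ that vanish on some $I\in\cF$, or
equivalently that satisfy $|\rho(a)|\leq\|a+I\|$ for all $a\in A$. Since $\cF$
is compact, $\Sigma$ is weak* closed. A self-adjoint element that is nonnegative
on $\Sigma$ is positive in each $A/I$, hence positive. By the Hahn--Banach and
Milman theorems, $\Sigma$ therefore contains every pure state
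\cite[Lemma 3.4.1]{D1977}. Finally, an ideal on which a state vanishes lies in
the kernel of its GNS representation.
\end{proof}

\subsection{Quasi-stabilizers and covering subsets}

The \emph{quasi-stabilizer} $G_I$ of $I\in\Glimm_p(A)$ consists of the $s\in G$
such that $1-p_s\in J$ for all proper primal ideals $J$ of $B$ with $A\cap J=I$.
The relations following \eqref{eq:Bs} show that $G_I$ is a subgroup and that
$G_{\alpha_t(I)}=tG_It^{-1}$. If $A_s\not\subseteq I$, then no such $J$ contains
$p_s$. So Lemma~\ref{lem:primal} gives
\begin{equation}\label{eq:As}
A_s\not\subseteq I\quad\Longrightarrow\quad s\in G_I.
\end{equation}

The space $\Sub(G)$ of subgroups of $G$ is a compact subspace of $\{0,1\}^G$.
The amenable subgroups form a closed subset, since each finitely generated
subgroup of the limit of a net lies in some term of the net. The group $G$ acts
on $\Glimm_p(A)\times\Sub(G)$ by $t(I,H)=(\alpha_t(I),tHt^{-1})$, and the set
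$\cS$ of pairs with $H\leq G_I$ is invariant. Covering subsets of $\cS$ were
defined in the introduction.

For an invariant set $Y\subseteq\cS$, let $\overline Y$ be its closure in the
product, and put
\[
T(Y)=\{I\in\Glimm_p(A) : (I,\{e\})\in\overline Y\}.
\]
This is a compact invariant family of ideals. Every pair $(I,\{e\})$ belongs to
$\cS$. So if $X$ is closed in $\cS$, then $T(X)\times\{\{e\}\}\subseteq X$.
Hence \emph{a covering subset $X$ contains a trivial covering subset exactly
when $T(X)$ covers $A$}.

The next example shows why closedness must be understood relative to $\cS$.

\begin{example}\label{ex:counterexample}
Let $G=\bZ\times\bZ/2\bZ$ and $s=(0,1)$. Let $\Omega$ be the disjoint union of
the $G$-sets $\Omega_0=G$ and $\Omega_1=G/\langle s\rangle$, and let
$A=c_0(\Omega)+\bC1$. Since $G$ is amenable, $A\times_rG$ is represented on
$\ell^2(\Omega)$. This representation is faithful on $A$, but it kills the
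nonzero element $\delta_w(1-\lambda_s)$ for $w\in\Omega_1$. So the intersection
property fails.

Here $B=\ell^\infty(\Omega)$, $p_s=1_{\Omega_1}$, and $p_t=0$ for
$t\notin\{e,s\}$. The proper primal ideals of $B$ are its maximal ideals, so
$\Glimm_p(A)$ is the one-point compactification $\Omega\cup\{\infty\}$. The
quasi-stabilizer is $\langle s\rangle$ at points of $\Omega_1$ and trivial at
points of $\Omega_0$. It is also trivial at $\infty$, because a free ultrafilter
containing $\Omega_0$ gives a maximal ideal of $B$ that lies over $\infty$ and
does not contain $1-p_s$.

Suppose $X\subseteq\cS$ is invariant and closed in the product. If $X$ contained
$(w,\langle s\rangle)$ with $w\in\Omega_1$, then translating $w$ to infinity
would give $(\infty,\langle s\rangle)\in X$. But this pair is not in $\cS$. So
every covering subset in the sense of \cite{KS2019} is trivial, and the
hypothesis of \cite[Theorem 1.3]{KS2019} holds although its conclusion does not.
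In the relative topology, on the other hand,
\[
\big(\Omega_1\times\{\langle s\rangle\}\big)\ \cup\
\big((\Omega_0\cup\{\infty\})\times\{\{e\}\}\big)
\]
is an amenable covering subset that contains no trivial one.
\end{example}

\begin{rem}
The gap in the proof of \cite[Theorem 9.12]{KS2019} is that an inclusion
$G_z\leq G_{A\cap z}$, obtained for $z$ in a dense $G_\delta$ set, is then used
on the closure of that set. The two notions of covering subset agree whenever
$\cS$ is closed. This is so if $A$ is prime, since then $Z(B)=\bC$ and $G_I$
does not depend on $I$.
\end{rem}

\section{The intersection property}\label{sec:intersection}

\subsection{Proper outerness}

We regard $A\times_rG$ as a subalgebra of $D\times_rG$, with $G$ acting by
conjugation by the canonical unitaries $\lambda_s$. Let $E:D\times_rG\to D$ be
the canonical conditional expectation, which is a faithful morphism. By
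rigidity, any morphism $\phi:D\times_rG\to D$ that fixes $A$ also fixes $D$, and
so is a $D$-bimodule map. Hence $\phi(\lambda_s)\in D_s$, and $\phi=E$ as soon
as $\phi(\lambda_s)=0$ for all $s\neq e$.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Suppose $(D,G)$ is properly outer, and let $N$ be an ideal of $A\times_rG$ with
$A\cap N=0$. Extend the inclusion $A\subseteq D$ to a morphism
$(A\times_rG)/N\to D$, compose with the quotient map, and extend again to a
morphism $\phi:D\times_rG\to D$. For $s\neq e$ we have
$\phi(\lambda_s)\in D_s=0$, so $\phi=E$. As $\phi$ vanishes on $N$ and $E$ is
faithful, $N=0$.

Conversely, suppose $(A,G)$ has the intersection property and vanishing
obstruction, and choose the $u_s$ accordingly. Let $Q\in\Prim(D)$. By
Lemma~\ref{lem:HQ} and the identity $u_su_tu_t^*=u_{st}u_t^*$, the quotient map
$D\to D/Q$ and the map $s\mapsto u_s+Q$ form a covariant pair for $(D,H_Q)$.
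Since $H_Q$ is amenable, they define a $*$-homomorphism $D\times_rH_Q\to D/Q$.
Composing with the conditional expectation onto $D\times_rH_Q$ gives a ucp
$D$-bimodule map
\[
\Phi_Q:D\times_rG\to D/Q,\qquad
\Phi_Q(d\lambda_s)=1_{H_Q}(s)\,du_s+Q.
\]
Since $\alpha_t(u_s)=u_{tst^{-1}}$, the isomorphism $D/Q\to D/\alpha_t(Q)$
induced by $\alpha_t$ carries $\Phi_Q(y)$ to
$\Phi_{\alpha_t(Q)}(\lambda_ty\lambda_t^*)$. Therefore the closed left ideal
\[
N=\{y\in D\times_rG : \Phi_Q(y^*y)=0 \text{ for all } Q\in\Prim(D)\}
\]
is stable under right multiplication by $D$ and by each $\lambda_t$. So $N$ is
an ideal, and clearly $D\cap N=0$.

By the intersection property, $A\times_rG$ embeds in $(D\times_rG)/N$. Extend
$E|_{A\times_rG}$ to a morphism from this quotient to $D$, and compose with the
quotient map. The resulting morphism fixes $A$ and kills $\lambda_s$ for
$s\neq e$, so it is $E$. It also kills $N$, so $N=0$.

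Now let $s\neq e$ and $x\in D_s$, and put $y=(\lambda_s-u_s)x$. If
$s\notin H_Q$, then $x\in Q$, so $\Phi_Q(y^*y)=0$. If $s\in H_Q$, then $y$ lies
in the kernel of the $*$-homomorphism $\Phi_Q|_{D\times_rH_Q}$, and again
$\Phi_Q(y^*y)=0$. Thus $y\in N=0$, and $\alpha_s(x)=E(y\lambda_s^*)=0$. Hence
$D_s=0$.
\end{proof}

\subsection{The general case}

The next two propositions give the two directions of
Theorem~\ref{thm:covering}. Neither assumes vanishing obstruction.

\begin{prop}\label{prop:construct}
If $(D,G)$ is not properly outer, then some amenable covering subset contains no
trivial covering subset.
\end{prop}

\begin{proof}
For $Q\in\Prim(D)$, put $L_Q=H_Q\cap G_{A\cap Q}$. Let
\[
Y=\{(A\cap Q,L_Q) : Q\in\Prim(D)\},\qquad X=\overline Y\cap\cS.
\]
By Lemmas~\ref{lem:HQ} and~\ref{lem:primal}, $Y$ is an invariant subset of $\cS$
whose subgroups are amenable. The ideals $A\cap Q$ cover $A$, because pure
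states of $A$ extend to pure states of $D$. So $X$ is an amenable covering
subset, and $T(X)=T(Y)$.

Let $K$ be the ideal of $D$ generated by the sets $D_sA_s$ with $s\neq e$. It is
invariant, and it is nonzero by Lemma~\ref{lem:hull}(4). Hence $A\cap K\neq0$.
By \eqref{eq:As} and the definition of $H_Q$,
\[
s\notin L_Q\quad\Longrightarrow\quad D_sA_s\subseteq Q.
\]
Let $I\in T(Y)$, say $(A\cap Q_i,L_{Q_i})\to(I,\{e\})$. Each $s\neq e$ is
eventually outside $L_{Q_i}$. So the ideal $\{d\in D:\|d+Q_i\|\to0\}$ contains
the generators of $K$, and therefore contains $K$. For $a\in A\cap K$ we get
$\|a+I\|=\lim\|a+Q_i\|=0$. Thus every member of $T(X)$ contains $A\cap K$, and
$T(X)$ does not cover $A$.
\end{proof}

\begin{prop}\label{prop:trivial}
Suppose $(D,G)$ is properly outer. Let $Y\subseteq\cS$ be an invariant set whose
subgroups are amenable and whose ideals have zero intersection. Then $T(Y)$
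covers $A$.
\end{prop}

\begin{proof}
For $y=(I,H)\in Y$, choose a proper primal ideal $J$ of $B$ with $A\cap J=I$,
and a unital representation $\sigma_y:B\to\cB(\cH_y)$ with kernel $J$. For
$h\in H$ we have $\sigma_y(p_h)=1$, so $\sigma_y(u_h)$ is unitary. Moreover,
$\sigma_y(B_h)=\bC\,\sigma_y(u_h)$ by \eqref{eq:Bs} and
Lemma~\ref{lem:primal}(1). Since $u_hu_k\in B_{hk}$, the formula
\[
h\cdot\psi=\Ad(\sigma_y(u_h))\circ\psi\circ\alpha_{h^{-1}}
\]
defines a continuous affine action of $H$ on the set of ucp maps
$\psi:D\to\cB(\cH_y)$ extending $\sigma_y$. This set is convex, point-weak*
compact, and nonempty by Arveson's theorem. As $H$ is amenable, there is a fixed
point $\psi_y$. It satisfies
\begin{equation}\label{eq:covariant}
\sigma_y(x)\,\psi_y(d)=\psi_y(\alpha_h(d))\,\sigma_y(x),\qquad
h\in H,\ x\in B_h,\ d\in D.
\end{equation}

Let $M=\prod_{(g,y)\in G\times Y}\cB(\cH_y)$, with $G$ acting by
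$(tm)(g,y)=m(t^{-1}g,y)$. Define a morphism
\[
\Psi:D\to M,\qquad \Psi(d)(g,y)=\psi_y(\alpha_{g^{-1}}(d)).
\]
It is a $*$-homomorphism on $B$, and it is injective on $A$ because the ideals
of $Y$ have zero intersection. Let $\theta:M\to D$ be as in
Lemma~\ref{lem:retraction}.

For $s\neq e$, let $\chi_s\in M$ be the central projection given by the
indicator function of $\{(g,(I,H)) : g^{-1}sg\in H\}$, and put
$w=\chi_s\Psi(u_s)$. At a point $(g,y)$ of this set, let $h=g^{-1}sg$. Then
$\alpha_{g^{-1}}(u_s)\in B_h$ and $\alpha_{g^{-1}}(p_s)=p_h$. So
\eqref{eq:covariant}, applied to $\alpha_{g^{-1}}(u_s)$ and
$\alpha_{g^{-1}}(d)$, and the equality $\sigma_y(p_h)=1$ give
\[
w\,\Psi(d)=\Psi(\alpha_s(d))\,w\quad(d\in D),\qquad w\,\Psi(u_s^*)=\chi_s.
\]
Applying $\theta$ to the first identity gives $\theta(w)\in D_s=0$. Applying it
to the second then gives $\theta(\chi_s)=0$.

Let $0\neq a\in A$, let $F\subseteq G\setminus\{e\}$ be finite, and put
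$\chi=\bigvee_{s\in F}\chi_s$. Since $0\leq\chi\leq\sum_{s\in F}\chi_s$, we have
$\theta(\chi)=0$, so $a=\theta(\Psi(a)(1-\chi))$. The coordinate of $\Psi(a)$ at
$(g,(I,H))$ has norm $\|a+\alpha_g(I)\|$, and $\chi$ vanishes there exactly when
$gHg^{-1}\cap F=\emptyset$. As $Y$ is invariant,
\[
\|a\|\leq\|\Psi(a)(1-\chi)\|=\sup\{\|a+I\| : (I,H)\in Y,\ H\cap F=\emptyset\}.
\]
By compactness, the closed set
\[
C_F=\{(I,H)\in\overline Y : H\cap F=\emptyset,\ \|a+I\|=\|a\|\}
\]
is nonempty. Since $C_F\cap C_{F'}=C_{F\cup F'}$, the sets $C_F$ have a common
point. It has the form $(I,\{e\})$ with $a\notin I$. So the ideals in $T(Y)$
have zero intersection, and they cover $A$ by Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:covering} and~\ref{thm:main}]
Every amenable covering subset satisfies the hypotheses on $Y$ in
Proposition~\ref{prop:trivial}. So Propositions~\ref{prop:construct}
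and~\ref{prop:trivial} prove Theorem~\ref{thm:covering}. Combining it with
Theorem~\ref{thm:outer} proves Theorem~\ref{thm:main}.
\end{proof}

\subsection{The amenable and minimal cases}

The system $(A,G)$ is properly outer, in the sense used in \cite{KS2019},
precisely when $p_s=0$ for all $s\neq e$ \cite[Theorem 7.4]{H1985}.

\begin{cor}[{\cite[Theorems 1.1 and 1.2]{KS2019}}]\label{cor:amenable}
If $(A,G)$ is properly outer, then so is $(D,G)$, and $(A,G)$ has the
intersection property. Conversely, for amenable $G$, the intersection property
and vanishing obstruction together imply that $(A,G)$ is properly outer.
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:hull}(3) and
Theorem~\ref{thm:outer}. For the second, $(D,G)$ is properly outer by
Theorem~\ref{thm:outer}. The set $Y=\{(I,G_I):I\in\Glimm_p(A)\}$ satisfies the
hypotheses of Proposition~\ref{prop:trivial}, so $T(Y)$ covers $A$. Let
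$s\neq e$. If $(I_i,G_{I_i})\to(I,\{e\})$, then eventually $A_s\subseteq I_i$ by
\eqref{eq:As}, and so $A_s\subseteq I$. Hence $A\cap Bp_s=0$, which forces
$p_s=0$.
\end{proof}

\begin{cor}[{\cite[Theorem 1.5]{KS2019}}]\label{cor:minimal}
Assume that $A$ has no invariant ideals other than $0$ and $A$. For
$A\times_rG$ to be simple, it is sufficient that $\{e\}$ lie in the closure of
the conjugacy class of $H$ whenever $(I,H)\in\cS$ and $H$ is amenable. Under
vanishing obstruction, this is also necessary.
\end{cor}

\begin{proof}
By minimality, simplicity is equivalent to the intersection property, and any
nonempty invariant family of proper ideals has zero intersection. Suppose the
condition holds, and let $X$ be an amenable covering subset. Compactness of
$\Glimm_p(A)$ shows that $T(X)$ is nonempty, so it covers $A$ by
Lemma~\ref{lem:cover}. Now apply Theorem~\ref{thm:main}.

Conversely, simplicity and vanishing obstruction make $(D,G)$ properly outer.
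Proposition~\ref{prop:trivial}, applied to the orbit $Y$ of $(I,H)$, shows that
$T(Y)$ is nonempty. So a net of conjugates of $H$ converges to $\{e\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKKO2017}
E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa,
\emph{C*-simplicity and the unique trace property for discrete groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{BO2008}
N. P. Brown and N. Ozawa,
\emph{C*-algebras and finite-dimensional approximations},
Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{B2022}
R. S. Bryder,
\emph{Injective envelopes and the intersection property},
J. Operator Theory \textbf{87} (2022); arXiv:1704.02723.

\bibitem{CE1977}
M.-D. Choi and E. G. Effros,
\emph{Injectivity and operator spaces},
J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem{D1977}
J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

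\bibitem{F1962}
J. M. G. Fell,
\emph{A Hausdorff topology for the closed subsets of a locally compact
non-Hausdorff space},
Proc. Amer. Math. Soc. \textbf{13} (1962), 472--476.

\bibitem{GU2023}
S. Geffen and D. Ursu,
\emph{Simplicity of crossed products by FC-hypercentral groups},
arXiv:2304.07852.

\bibitem{H1979}
M. Hamana,
\emph{Injective envelopes of C*-algebras},
J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{H1982}
M. Hamana,
\emph{Tensor products for monotone complete C*-algebras, I, II},
Japan. J. Math. (N.S.) \textbf{8} (1982), 259--283, 285--295.

\bibitem{H1985}
M. Hamana,
\emph{Injective envelopes of C*-dynamical systems},
T\^ohoku Math. J. \textbf{37} (1985), 463--487.

\bibitem{K1969}
R. R. Kallman,
\emph{A generalization of free action},
Duke Math. J. \textbf{36} (1969), 781--789.

\bibitem{K2017}
T. Kawabe,
\emph{Uniformly recurrent subgroups and the ideal structure of reduced crossed
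products}, arXiv:1701.03413.

\bibitem{K2020}
M. Kennedy,
\emph{An intrinsic characterization of C*-simplicity},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1105--1119.

\bibitem{KKS2025}
M. Kennedy, L. Kroell and C. F. Sehnem,
\emph{Primality and the ideal intersection property for reduced crossed
products}, arXiv:2504.14454.

\bibitem{KS2019}
M. Kennedy and C. Schafhauser,
\emph{Noncommutative boundaries and the ideal structure of reduced crossed
products},
Duke Math. J. \textbf{168} (2019), 3215--3260; arXiv:1710.02200.

\bibitem{SW2015}
K. Sait\^o and J. D. M. Wright,
\emph{Monotone complete C*-algebras and generic dynamics}, Springer, 2015.

\end{thebibliography}

\end{document}
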